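# Associative triples and reduction of the Yang-Baxter equation to the diagonal

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short coordinate-free proof of Mudrov's theorem on R-matrices arising from associative triples. Subtracting the permutation from an R-matrix shows that the middle component of the Yang-Baxter equation lies in the diagonal subalgebra. A single projection then yields both assertions of the theorem, together with an exact formula that explains the Hecke condition.

AMS classification codes: 16T25, 81R50.

## 1. Introduction

Many R-matrices behind quantum groups of type $A$ consist of two pieces, a triangular part of the permutation and a solution of the Yang-Baxter equation (YBE) in a smaller algebra. Hecke solutions were glued along these lines in [MM], and the Cremmer-Gervais matrix was treated as a linear combination of two solutions in [H]. The permutation itself has a counterpart in every Frobenius algebra [BFS]. A general mechanism was found by Mudrov [M], who introduced associative analogues of Manin triples. His main result, [M, Theorem 1], says that the canonical element $Q$ of such a triple solves YBE, and that so does $S+Q$ for every Hecke solution $S$ in the diagonal subalgebra. His proof is the only one we know in this generality. It first treats $Q$ separately, then expands YBE for $S+Q$ and checks the surviving eight-term identity in dual bases, against three subspaces in turn. Later works [Sch, P, Mi] connect YBE with the associative Yang-Baxter equation, which $S$ is not assumed to satisfy.

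In this note we keep $R=S+Q$ whole. The difference of the two sides of YBE does not change when the permutation is subtracted from $R_{12}$, nor when it is subtracted from $R_{23}$. These two operations place its middle tensor component in two subspaces whose intersection is the diagonal. Projecting there removes $Q$ from both outer factors, and what remains is linear in $Q$. Thus the separate proof for $Q$, the cubic expansion and the computations in bases all become unnecessary. Two ingredients are taken from [M]: attention to the middle component, and the rule for moving diagonal elements through $Q$. The proof occupies Sections 2 and 3 and relies on no outside results.

## 2. Canonical elements and YBE

Let $\mathfrak M$ be a finite-dimensional associative algebra with unit over an arbitrary field. We fix a non-degenerate symmetric inner product on $\mathfrak M$ which is cyclic:
$$(xy,z)=(y,zx)=(x,yz).$$
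Subalgebras are not required to contain the unit. For $R\in\mathfrak M^{\otimes2}$ put
$$Y(R)=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}\in\mathfrak M^{\otimes 3},\tag{1}$$
so that YBE reads $Y(R)=0$.

**Definition 1.** Subspaces $U,V\subset\mathfrak M$ are *dual* if the inner product pairs them non-degenerately. The map $u\otimes v\mapsto u\,(v,\cdot)$ then identifies $U\otimes V$ with $\operatorname{End}U$, and the *canonical element* $C\in U\otimes V$ is the tensor corresponding to the identity. When $U=V=\mathfrak A$ is a subalgebra, $C$ is called the *permutation* and is denoted by $\sigma_{\mathfrak A}$.

Pairing the second component of $C$ with $u\in U$ returns $u$, and pairing the first with $v\in V$ returns $v$. Permutations are symmetric tensors.

**Proposition 1** (cf. [BFS, M]). *If dual subspaces $U$ and $V$ are stable under left and right multiplication by $x\in\mathfrak M$, then*
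$$(x\otimes1)\,C=C\,(1\otimes x),\qquad (1\otimes x)\,C=C\,(x\otimes 1).$$

*Proof.* All four tensors lie in $U\otimes V$. By cyclicity, the first two correspond to the operator $u\mapsto xu$ and the last two to $u\mapsto ux$. ∎

**Corollary 1.** *Let the inner product be non-degenerate on a subalgebra $\mathfrak A$. For $R\in\mathfrak A^{\otimes2}$ and $\bar R=R-\sigma_{\mathfrak A}$,*
$$Y(R)=\bar R_{12}R_{13}R_{23}-R_{23}R_{13}\bar R_{12},\tag{2}$$
$$Y(R)=R_{12}R_{13}\bar R_{23}-\bar R_{23}R_{13}R_{12}.\tag{3}$$

*Proof.* For $\sigma=\sigma_{\mathfrak A}$, Proposition 1 gives $\sigma_{12}R_{13}R_{23}=R_{23}R_{13}\sigma_{12}$ and $R_{12}R_{13}\sigma_{23}=\sigma_{23}R_{13}R_{12}$. ∎

## 3. Reduction to the diagonal

**Definition 2** ([M]). Let $\mathfrak M=\mathfrak N_-+\mathfrak D+\mathfrak N_+$ be a linear sum of subalgebras such that

i) $\mathfrak N_+$ and $\mathfrak N_-$ are dual;

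ii) $\mathfrak D\mathfrak N_\pm+\mathfrak N_\pm\mathfrak D\subset\mathfrak N_\pm$;

iii) $(\mathfrak D,\mathfrak N_\pm)=0$.

Put $\mathfrak M_\pm=\mathfrak D+\mathfrak N_\pm$. Then $(\mathfrak M,\mathfrak M_+,\mathfrak M_-)$ is an *associative triple* with *diagonal* $\mathfrak D$. The canonical element of $\mathfrak N_+\otimes\mathfrak N_-$ is denoted by $Q$.

By iii), an element common to $\mathfrak D$ and $\mathfrak N_++\mathfrak N_-$ is orthogonal to all of $\mathfrak M$. So $\mathfrak M$ is the orthogonal direct sum of these two subspaces. Hence the inner product is non-degenerate on $\mathfrak D$, and the orthogonal projection $p\colon\mathfrak M\to\mathfrak D$ is defined. The same decomposition gives
$$\mathfrak N_+^\perp\cap\mathfrak N_-^\perp=\mathfrak D,\qquad p(\mathfrak N_\pm)=0,\qquad(\mathrm{id}\otimes p)\,\sigma_{\mathfrak M}=\sigma_{\mathfrak D}.\tag{4}$$

**Lemma 1.** *Let $x\in\mathfrak N_\pm^\perp$ and $m\in\mathfrak M_\pm$, with the same sign. Then $xm,\,mx\in\mathfrak N_\pm^\perp$, and*
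$$p(xm)=p(x)p(m),\qquad p(mx)=p(m)p(x).$$

*Proof.* Since $\mathfrak N_\pm$ is an ideal of $\mathfrak M_\pm$, we have $(xm,\mathfrak N_\pm)=(x,m\mathfrak N_\pm)=0$. For $d\in\mathfrak D$ the element $md-p(m)d$ lies in $\mathfrak N_\pm$, so
$$(xm,d)=(x,p(m)d)=(p(x)p(m),d).$$
The argument for $mx$ is the mirror image. ∎

When $\mathfrak N_\pm$ are isotropic, one has $\mathfrak N_\pm^\perp=\mathfrak M_\pm$, and the lemma only says that $p\colon\mathfrak M_\pm\to\mathfrak D$ are algebra homomorphisms. We do not assume isotropy.

**Definition 3** ([M]). For $S\in\mathfrak D^{\otimes2}$ put
$$H=S_{21}S-\sigma_{\mathfrak D}S.$$
The *Hecke condition* on $S$ is that $H=\lambda^2\,(1\otimes1)$ for a scalar $\lambda$.

**Theorem 1.** *In an associative triple, every $S\in\mathfrak D^{\otimes 2}$ obeys*
$$Y(S+Q)=Y(S)+H_{21}Q_{13}-Q_{13}H_{12}.\tag{5}$$
*In particular* ([M, Theorem 1]), *$Q$ solves YBE, and so does $S+Q$ whenever $S$ solves YBE and satisfies the Hecke condition.*

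*Proof.* Put $R=S+Q$, $\bar R=R-\sigma_{\mathfrak M}$ and $\bar S=S-\sigma_{\mathfrak D}$.

Step 1. *The middle component of $Y(R)$ lies in $\mathfrak D$.* Pairing the second components of $S$, $Q$, $\sigma_{\mathfrak M}$ with $a\in\mathfrak N_+$ gives $0$, $a$, $a$ respectively. The same holds for the first components and $a\in\mathfrak N_-$. Thus
$$R\in\mathfrak M_+\otimes\mathfrak M_-,\qquad \bar R\in\mathfrak N_-^\perp\otimes\mathfrak N_+^\perp .$$
The middle components in (2) are therefore products of an element of $\mathfrak N_+^\perp$ and an element of $\mathfrak M_+$, in one order or the other. By Lemma 1 they lie in $\mathfrak N_+^\perp$. Likewise, those in (3) lie in $\mathfrak N_-^\perp$. By (4), $Y(R)\in\mathfrak M\otimes\mathfrak D\otimes\mathfrak M$.

Step 2. *Projection.* By Step 1, the map $\mathrm{id}\otimes p\otimes\mathrm{id}$ fixes $Y(R)$. Apply it to (2). By Lemma 1, $p$ may be applied to each factor separately, and (4) gives $(\mathrm{id}\otimes p)\bar R=\bar S$ and $(p\otimes\mathrm{id})R=S$. Hence
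$$Y(R)=\bar S_{12}R_{13}S_{23}-S_{23}R_{13}\bar S_{12}.$$
The summand $S_{13}$ of $R_{13}$ contributes $Y(S)$, by (2) for the algebra $\mathfrak D$. By ii) and Proposition 1, $Q_{13}S_{23}=S_{21}Q_{13}$ and $S_{23}Q_{13}=Q_{13}S_{21}$. So the summand $Q_{13}$ contributes
$$\bar S_{12}S_{21}\,Q_{13}-Q_{13}\,S_{21}\bar S_{12}.$$
Here $\bar SS_{21}=H_{21}$ because $\sigma_{\mathfrak D}$ is symmetric, and $S_{21}\bar S=H$ because $S_{21}\sigma_{\mathfrak D}=\sigma_{\mathfrak D}S$. This proves (5).

If $H$ is scalar, the last two terms of (5) cancel. The assertion about $Q$ is the case $S=0$. ∎

## 4. Examples

In this section and the next the ground field is $\mathbb C$, and $e_{ij}$ are the matrix units.

**1. Triangular decomposition.** Take $\mathfrak M=\mathrm{Mat}_n(\mathbb C)$ with the trace form. Let $\mathfrak N_+$, $\mathfrak D$, $\mathfrak N_-$ consist of the strictly upper triangular, diagonal, and strictly lower triangular matrices. For $S=\sum a_{ik}\,e_{ii}\otimes e_{kk}$ we have $Y(S)=0$, and (5) becomes
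$$Y(S+Q)=\sum_{i<j}\sum_k(h_{ik}-h_{jk})\,e_{ij}\otimes e_{kk}\otimes e_{ji},\qquad h_{ik}=a_{ik}a_{ki}-\delta_{ik}a_{ii}.$$
The matrix $(h_{ik})$ is symmetric, so this vanishes exactly when all its entries coincide. Thus the Hecke condition is also necessary for this triple. With $\omega=q-q^{-1}\ne0$, the choice $a_{ii}=q/\omega$ and $a_{ik}=1/\omega$ for $i\neq k$ gives $h_{ik}=\omega^{-2}$. Then $\omega(S+Q)$ is the Drinfeld-Jimbo R-matrix.

**2. Belavin-Drinfeld triples.** The main application in [M] uses the triples of Theorem 2 there, for which $Q$ is computed explicitly. If one only wants to check Definition 2, the nilpotency argument of the classical theory [BD] suffices.

For $s=1,2$, let $I_s\subset\{1,\dots,n\}$ be the union of a given family of disjoint intervals, and let $\mathfrak A_s\subset\mathrm{Mat}_n(\mathbb C)$ be the sum of the corresponding diagonal blocks. Let $\tau\colon I_1\to I_2$ be a bijection without periodic points, which maps each interval of the first family increasingly onto one of the second. It induces an isomorphism $\tau\colon\mathfrak A_1\to\mathfrak A_2$, $e_{ij}\mapsto e_{\tau i,\tau j}$.

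Let $\mathfrak U_1$ be spanned by the strictly upper matrix units outside $\mathfrak A_1$, and $\mathfrak U_2$ by the strictly lower ones outside $\mathfrak A_2$. Let $\mathfrak d$ be spanned by the $e_{ii}$ with $i\notin I_2$. The indices split into maximal chains $i,\tau i,\tau^2i,\dots$ with $i\notin I_2$. Denote by $c_i$ the sum of the $e_{jj}$ along such a chain. Equip $\mathfrak M=\mathfrak d\oplus\mathrm{Mat}_n(\mathbb C)\oplus\mathrm{Mat}_n(\mathbb C)$ with the inner product $t(xy)$, where $t=\mathrm{Tr}\oplus\mathrm{Tr}\oplus(-\mathrm{Tr})$, and put
$$\mathfrak N_-=\{(0,x,x)\},\qquad\mathfrak D=\operatorname{Span}\{(e_{ii},c_i,c_i)\mid i\notin I_2\},$$
$$\mathfrak N_+=\{(h,\ a+u_1,\ h+\tau a+u_2)\mid h\in\mathfrak d,\ a\in\mathfrak A_1,\ u_s\in\mathfrak U_s\}.$$

Each $\mathfrak U_s$ is a subalgebra, stable under multiplication on both sides by $\mathfrak A_s$ and by diagonal matrices. Moreover $\mathfrak d\mathfrak A_2=0$, $c_ih=e_{ii}h$ and $\tau(c_ia)=c_i\tau(a)$, and the same holds with the factors reversed. Hence $\mathfrak N_\pm$ are subalgebras satisfying ii). Since $t$ vanishes on them, they are isotropic and satisfy iii). Both have dimension $n^2$. The vectors spanning $\mathfrak D$ are orthogonal idempotents with sum $1$ and $t$-value $1$, so $\mathfrak D^\perp$ is non-degenerate of dimension $2n^2$. The equality $\mathfrak M=\mathfrak N_-+\mathfrak D+\mathfrak N_+$ and condition i) will therefore follow from $\mathfrak N_+\cap\mathfrak N_-=0$.

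An element of this intersection has $h=0$ and $x=a+u_1=\tau a+u_2$. Let $\pi_s$ be the coordinate projection onto $\mathfrak A_s$, and split $x$ into its upper triangular part $x'$ and its strictly lower triangular part $x''$. Then $x'=\tau\pi_1x'$ and $x''=\tau^{-1}\pi_2x''$. Both operators are nilpotent because $\tau$ has no periodic points, so $x=0$.

As an algebra with inner product, $\mathfrak D$ is of the kind considered in Example 1. Theorem 1 applies to the Hecke solutions found there, and projection to the middle summand of $\mathfrak M$ gives the R-matrices of [M, Section 5].

## 5. Remarks

The pair $R,\bar R$ is a familiar object. If $R_{21}R-\sigma R=\lambda^2\neq0$ in a matrix algebra, then $\bar R=\lambda^2R_{21}^{-1}$. So the pair is a version of the matrices $R^{\pm}$ of [RTF, RS], and Step 1 resembles the Liouville-type argument used in factorization problems. No invertibility is needed above. An expression of the same shape as the last two terms of (5) appears in [P, Section 1], where it is derived for unitary solutions of the associative Yang-Baxter equation. In (5) the tensor $S$ is arbitrary.

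The unit in Definition 3 is that of $\mathfrak M$, as it is in the proof given in [M]. It cannot be replaced by a different unit of $\mathfrak D$. Indeed, take $\mathfrak M=\mathrm{Mat}_2(\mathbb C)\oplus\mathbb Cf$, with the trace form on the first summand, $f^2=f$ and $(f,f)=1$. The subalgebras
$$\mathfrak D=\mathbb Ce_{11},\qquad\mathfrak N_+=\operatorname{Span}\{e_{12},\,e_{22}+f\},\qquad\mathfrak N_-=\operatorname{Span}\{e_{21},\,f\}$$
satisfy Definition 2. For $S=2\,e_{11}\otimes e_{11}$ we get $H=2\,e_{11}\otimes e_{11}$, while $Y(S+Q)=2\,e_{12}\otimes e_{11}\otimes e_{21}\neq0$. This example also shows that conditions i)–iii) do not force isotropy, which is why Lemma 1 is stated for $\mathfrak N_\pm^\perp$.
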